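\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,accents}

\newcommand{\R}{{\mathbb R}^d}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\cg}{\mathcal G}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{cor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}

\begin{document}

\title{Complex Interpolation of Lizorkin-Triebel and Lizorkin-Triebel-Morrey Spaces\\ on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
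\maketitle

\begin{abstract}
We study Lizorkin-Triebel spaces, defined by restriction, on an arbitrary open set $\Omega\subset\R$. For $s>0$ and $1\le p<\infty$ the following turn out to be equivalent: the usual complex interpolation formula holds near $(s,p)$; a single Gagliardo-Nirenberg inequality holds; the spaces near $(s,p)$ have a common linear extension operator; $\Omega$ satisfies a scale invariant condition on capacities of polynomials. For small $s$ we express this condition by Hausdorff contents. As a consequence we determine all bounded domains on which the interpolation theorem of Zhuo, Hovemann and Sickel for Lizorkin-Triebel-Morrey spaces of positive smoothness remains true.
\end{abstract}

MSC subject class: 46B70, 46E35

\section{Introduction and Main Results}

The complex method reproduces the scale of Lizorkin-Triebel spaces. For $\Omega=\R$ one has
\be\label{F}
[F^{s_0}_{p_0,q_0}(\Omega),F^{s_1}_{p_1,q_1}(\Omega)]_\Theta=F^s_{p,q}(\Omega),
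\ee
see \cite{FJ,KMM}. Here and below $1\le p_0,p_1<\infty$, $1\le q_0,q_1\le\infty$, $\min(q_0,q_1)<\infty$, $0<\Theta<1$ and
\[
s=(1-\Theta)s_0+\Theta s_1,\qquad \frac1p=\frac{1-\Theta}{p_0}+\frac\Theta{p_1},\qquad
\frac1q=\frac{1-\Theta}{q_0}+\frac\Theta{q_1}.
\]
On an open set $\Omega\subset\R$ the spaces are defined by restriction. Formula \eqref{F} carries over whenever the two spaces on the left have a common linear extension operator, for instance on bounded Lipschitz domains \cite{Ry99,T02}. On general open sets it can fail, even for the Hilbert spaces $H^s(\Omega)$, see Chandler-Wilde, Hewett and Moiola \cite{CHM}.

Zhuo, Hovemann and Sickel \cite[Thm.~1.1]{ZHS} found a counterpart for Lizorkin-Triebel-Morrey spaces on bounded Lipschitz domains. Suppose that
\begin{itemize}
\item[(a)] $p_0<p_1$, $p_0\le u_0<\infty$, $p_1\le u_1<\infty$ and $p_0u_1=p_1u_0$;
\item[(b)] either $0\le s_0<s_1$, or $0<s_0=s_1$ and $q_1\le q_0$.
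\end{itemize}
Then, with $\frac1u=\frac{1-\Theta}{u_0}+\frac\Theta{u_1}$,
\be\label{Z}
[\ce^{s_0}_{u_0,p_0,q_0}(\Omega),\ce^{s_1}_{u_1,p_1,q_1}(\Omega)]_\Theta=\accentset{\diamond}{\ce}^s_{u,p,q}(\Omega),
\ee
where the right-hand side is the closure of $C_0^\infty(\R)|_\Omega$ in $\ce^s_{u,p,q}(\Omega)$. Their proof also uses an extension operator. Problem 7 in \cite[Sect.~7]{ZHS} asks about the role of this operator and for a wider class of domains.

We answer both questions for positive smoothness. The extension property is necessary for \eqref{F}, and it can be tested on polynomials. To state this, let $\PP:=(0,\infty)\times[1,\infty)$. For points $a=(s_a,p_a)$ and $b=(s_b,p_b)$ of $\PP$ we write $B^a:=B^{s_a}_{p_a,p_a}=F^{s_a}_{p_a,p_a}$ and
\[
a\prec b\quad:\Longleftrightarrow\quad s_b-s_a>d\Big(\frac1{p_b}-\frac1{p_a}\Big)_+ .
\]
Thus $a\prec b$ means that the local embedding of $B^b$ into $B^a$ is compact. Put $\Omega_{x,r}:=r^{-1}(\Omega-x)$ and $B_t:=B(0,t)$.

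\begin{defi}\label{stable}
{\rm (i)} An open set $\Omega$ is \emph{$(a,b)$-stable of degree $m$} if for every $\ve>0$ there is $\Lambda<\infty$ such that
\be\label{stab}
\|P|B^b(\Omega_{x,r}\cap B_1)\|\le\ve\,\|P|L_\infty(B_1)\|+\Lambda\,\|P|B^a(\Omega_{x,r}\cap B_2)\|
\ee
for all $x\in\R$, $0<r\le1$ and all polynomials $P$ of degree at most $m$.

{\rm (ii)} A point $(s,p)\in\PP$ is \emph{regular} for $\Omega$ if, for some $\eta\in(0,s)$, the set $\Omega$ is $((s-\eta,p),(s+\eta,p))$-stable of degree $\lfloor s\rfloor$.
\end{defi}

The quotient norms in \eqref{stab} are capacities of pieces of $\Omega$ with respect to $P$. The condition says that the stronger capacity is small as soon as the weaker one is very small. No rate is required. Our main result is the following.

\begin{satz}\label{main1}
Let $\Omega\subset\R$ be an arbitrary open set and let $(s,p)\in\PP$. The following assertions are equivalent.
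\begin{itemize}
\item[(i)] The point $(s,p)$ is regular for $\Omega$.
\item[(ii)] There is one linear extension operator which is bounded from $F^t_{r,q}(\Omega)$ to $F^t_{r,q}(\R)$ for all $(t,r)$ in a neighbourhood of $(s,p)$ in $\PP$ and all $1\le q\le\infty$.
\item[(iii)] Formula \eqref{F} holds for all couples with $(s_0,p_0)$ and $(s_1,p_1)$ in a neighbourhood of $(s,p)$ in $\PP$.
\item[(iv)] For some $q\in[1,\infty)$ and some $0<s_0<s<s_1$, $s=(1-\Theta)s_0+\Theta s_1$, we have
\[
[F^{s_0}_{p,q}(\Omega),F^{s_1}_{p,q}(\Omega)]_\Theta=F^s_{p,q}(\Omega).
\]
\item[(v)] For some $q,s_0,s_1,\Theta$ as in {\rm (iv)} we have
\be\label{GN}
\|f|F^s_{p,q}(\Omega)\|\ls\|f|F^{s_0}_{p,q}(\Omega)\|^{1-\Theta}\,\|f|F^{s_1}_{p,q}(\Omega)\|^\Theta,\qquad f\in F^{s_1}_{p,q}(\Omega).
\ee
\end{itemize}
\end{satz}

The hard implication is (i)$\Rightarrow$(ii). We prove it in a form which includes the Morrey scale.

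\begin{satz}\label{main2}
Let $a\prec b$, $0<\sigma<s_b$, and let $\Omega$ be $(a,b)$-stable of degree $\lfloor s_b\rfloor$. Then there is a linear extension operator $E$ which is bounded from $\ce^s_{u,p,q}(\Omega)$ to $\ce^s_{u,p,q}(\R)$ whenever
\be\label{adm}
1\le p\le u<\infty,\qquad 1\le q\le\infty,\qquad a\prec(s,p),\qquad (s,u)\prec(\sigma,p_b).
\ee
\end{satz}

For couples which are far apart, and for the Bessel potential spaces $H^s_p=F^s_{p,2}$, this has the following consequence.

\begin{cor}\label{scale}
{\rm (i)} The regular points form an open subset of $\PP$. Formula \eqref{F} holds if $(s_0,p_0)$ and $(s_1,p_1)$ lie in the same component of this set and $s_1-s_0\ge d(1/p_1-1/p_0)_+$.

{\rm (ii)} Let $1<p<\infty$ and let $I\subset(0,\infty)$ be an open interval. Then
\be\label{H}
[H^{s_0}_p(\Omega),H^{s_1}_p(\Omega)]_\Theta=H^s_p(\Omega)
\ee
holds for all $s_0,s_1\in I$ and all $\Theta$ if and only if all points of $I\times\{p\}$ are regular.
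\end{cor}

Next we turn to geometry. Let $\ch^\beta_\infty(U)$ be the infimum of $\sum_ir_i^\beta$ over all countable coverings of $U$ by open balls with radii $r_i$. Following Rychkov \cite{Ry00}, we call $\Omega$ \emph{$\beta$-thick}, $0\le\beta\le d$, if
\[
\ch^\beta_\infty(\Omega\cap B(x,r))\ge c\,r^\beta,\qquad x\in\Omega,\quad 0<r\le1,
\]
for some $c>0$. Every open set is $0$-thick. Every domain, i.e., every connected open set, is $1$-thick.

\begin{satz}\label{main3}
Let $\Omega\subset\R$ be open and $(s,p)\in\PP$.

{\rm (i)} Let $s<\min(1,d/p)$. Then $(s,p)$ is regular if and only if there are $0<\alpha<d-sp<\beta<d$ with the following property. For every $\ve>0$ there is $\delta>0$ such that, for all $x\in\R$ and $0<r\le1$,
\be\label{content}
\ch^\beta_\infty(\Omega\cap B(x,2r))\le\delta r^\beta\quad\Longrightarrow\quad
\ch^\alpha_\infty(\Omega\cap B(x,r))\le\ve r^\alpha .
\ee

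{\rm (ii)} Let $\Omega$ be $\beta$-thick. Then $(s,p)$ is regular if
\be\label{strip}
k+\frac{d-\beta}p<s<k+1+\frac1p\qquad\text{for some }k\in\N_0 .
\ee
If $\beta>d-1$, then $(s,p)$ is regular whenever $s>(d-\beta)/p$.
\end{satz}

In the plane this gives a result without any assumption on the boundary.

\begin{cor}\label{plane}
Let $1<p<\infty$, $k\in\N_0$ and $k+\frac1p<s_0<s_1<k+1+\frac1p$. Then \eqref{H} holds on every domain $\Omega\subset\mathbb R^2$. On the cusp $\{0<x_1<1,\ |x_2|<x_1^2\}$ formula \eqref{H} fails for all $0<s_0<s<s_1$ with $s-\frac1p\in\N_0$.
\end{cor}

Finally we return to \eqref{Z}.

\begin{satz}\label{main4}
For a bounded domain $\Omega\subset\R$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] Formula \eqref{Z} holds for all parameters satisfying {\rm (a)}, {\rm (b)} and $s_0>0$.
\item[(ii)] $\Omega$ is $\beta$-thick for every $\beta<d$.
\item[(iii)] All points of $\PP$ are regular for $\Omega$.
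\end{itemize}
\end{satz}

Condition (ii) holds, for example, if $|\Omega\cap B(x,r)|\ge c\,r^d$ for $x\in\Omega$ and $r\le1$. This includes John domains and slit domains.

\medskip
The paper is organized as follows. Section \ref{s2} contains the definitions and some tools. Section \ref{s3} is the central one. There we show that the qualitative condition \eqref{stab} forces an almost optimal decay of the capacities from one scale to the next. The extension operator is constructed in Section \ref{s4}, and the interpolation results are proved in Section \ref{s5}. In Section \ref{s6} we discuss earlier work, and Section \ref{s7} lists what remains open.

\subsection*{Notation}

By $\cd$ we denote the family of dyadic cubes $Q=x_Q+[0,\ell(Q))^d$ with $\ell(Q)\le1$. The family $\cd_n(Q)$ consists of the dyadic subcubes of $Q$ with side length $2^{-n}\ell(Q)$. The open cube $\lambda Q$ has the same centre as $Q$ and side length $\lambda\ell(Q)$. We write $\one_Q$ for the characteristic function of $Q$, $M$ for the Hardy-Littlewood maximal operator, and $p'$ for the conjugate exponent. The symbol $A\ls B$ means $A\le CB$ with $C$ independent of the functions, cubes and balls involved.

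\section{Smoothness Morrey spaces}\label{s2}

\subsection{Spaces on $\R$ and on open sets}

Let $1\le p\le u<\infty$, $1\le q\le\infty$ and $s>0$. The Morrey norm is
\[
\|f|\cm^u_p\|:=\sup_B|B|^{\frac1u-\frac1p}\|f|L_p(B)\|,
\]
where $B$ runs through all cubes. Let $\Delta_jf$, $j\in\N_0$, be the Littlewood-Paley blocks of $f\in\mathcal S'(\R)$ and $S^lf:=\sum_{j\le l}\Delta_jf$. The space $\ce^s_{u,p,q}(\R)$ is defined by the norm
\[
\|f|\ce^s_{u,p,q}(\R)\|:=\Big\|\Big(\sum_{j=0}^\infty|2^{js}\Delta_jf|^q\Big)^{1/q}\Big|\cm^u_p\Big\|,
\]
and $F^s_{p,q}:=\ce^s_{p,p,q}$. For any of these spaces $X$ and an open set $U$, the space $X(U)$ consists of all restrictions $f=g|_U$. Its norm is the infimum of $\|g|X(\R)\|$ over all such $g$. For $U=\emptyset$ this norm is zero. Elementary facts on embeddings, dilations and smooth multipliers in $B^s_{p,q}$ and $F^s_{p,q}$ will be used freely, see \cite{T83}.

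The associated sequence space is given by
\[
\|(c_Q)_{Q\in\cd}|e^s_{u,p,q}\|:=\Big\|\Big(\sum_{Q\in\cd}|\ell(Q)^{-s}c_Q|^q\,\one_Q\Big)^{1/q}\Big|\cm^u_p\Big\| .
\]
By the vector-valued maximal inequality \cite{TX}, this norm grows at most by a constant factor if $|c_Q|$ is replaced by the sum of $|c_R|$ over the cubes $R$ of comparable size at distance $\ls\ell(Q)$ from $Q$. We call this \emph{passing to neighbours}.

\begin{lem}\label{seq}
{\rm (i)} If $\gamma_Q\ge0$ and $\sum_{R\subset Q}\gamma_R|R|\ls|Q|$ for all $Q\in\cd$, then
\[
\|(\gamma_Qc_Q)_Q|e^s_{u,p,1}\|\ls\|c|e^s_{u,p,\infty}\|.
\]

{\rm (ii)} The map $c\mapsto\big(|Q|^{-1}\sum_{R\subset Q}|R|c_R\big)_Q$ is bounded on $e^s_{u,p,1}$.

{\rm (iii)} Let $(s,u)\prec(\sigma,v)$. Let $\omega(Q,R)\ge0$ vanish unless $R\subset20Q$ and $\ell(R)\le\ell(Q)$, and assume
\[
\Big(2^{-nd}\sum_{\ell(R)=2^{-n}\ell(Q)}\omega(Q,R)^v\Big)^{1/v}\ls2^{-n\sigma},\qquad Q\in\cd,\quad n\in\N_0 .
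\]
Then $c\mapsto\big(\sum_Q\omega(Q,R)c_Q\big)_R$ is bounded on $e^s_{u,p,1}$.
\end{lem}

\begin{proof}
Let $c\ge0$ have norm one and put $t_Q:=\ell(Q)^{-s}c_Q$, so that $t_Q\le|Q|^{-1/u}$. We have to estimate $\|\sum_Qf_Q|\cm^u_p\|$, where $f_Q$ is, respectively,
\[
\gamma_Qt_Q\one_Q,\qquad \one_Q\sum_{R\subset Q}\frac{\ell(R)^s|R|}{\ell(Q)^s|Q|}\,t_R,\qquad
t_Q\sum_R\frac{\ell(Q)^s}{\ell(R)^s}\,\omega(Q,R)\one_R .
\]
In (i) and (ii) put $r:=\infty$. In (iii) choose $r>u$ with $r\ge v$ and $\sigma-s>d(1/v-1/r)$; then $\|f_Q|L_r\|\ls t_Q|Q|^{1/r}$. So in all three cases $\|f_Q|L_r\|\ls|Q|^{1/r-1/u}$.

Fix a cube $B$. By H\"older's inequality, the cubes $Q$ larger than $B$ contribute to the norm in $L_p(B)$ a geometric series with sum $\ls|B|^{1/p-1/u}$. The other relevant cubes lie in a fixed dilate $B^*$ of $B$. For $\varphi\ge0$ the sum of $\int f_Q\varphi$ over these cubes is dominated, respectively, by
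\[
\int_{B^*}\sup_Q(t_Q\one_Q)\,M\varphi,\qquad \int_{B^*}\sum_Qt_Q\one_Q\,M\varphi,\qquad
\int_{B^*}\sum_Qt_Q\one_Q\,\big(M(\varphi^{r'})\big)^{1/r'} .
\]
The first bound is Carleson's lemma, the second uses $s>0$, and the third is H\"older's inequality. Since $p'>r'\ge1$, duality and the maximal inequality complete the proof.
\end{proof}

\subsection{Local polynomial approximation}

Fix $m\in\N_0$. Let $\cp$ be the space of polynomials of degree at most $m$ and $|P|_Q:=\sup_Q|P|$. The orthogonal projection $\Pi_Q$ of $L_2(Q)$ onto $\cp$ extends to $L_1(Q)$, and $|\Pi_Qg|_Q\ls|Q|^{-1}\int_Q|g|$. Put
\[
o_Q(g):=\frac1{|Q|}\int_{10Q}|g-\Pi_Qg|\quad\text{if }\ell(Q)<1,\qquad o_Q(g):=\int_{10Q}|g|\quad\text{if }\ell(Q)=1 .
\]
An \emph{atom} for $Q$ is a smooth function $\psi_Q$ with support in $2Q$ and $|D^\alpha\psi_Q|\le\ell(Q)^{-|\alpha|}$ for $|\alpha|\le m+1$. The following facts are known, see \cite{YSY,HW} for (i) and \cite{ST,Ro} for (ii).

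\begin{prop}\label{known}
Let $0<s<m+1$, $1\le p\le u<\infty$ and $1\le q\le\infty$.

{\rm (i)} We have $\|(o_Q(g))_Q|e^s_{u,p,q}\|\ls\|g|\ce^s_{u,p,q}(\R)\|$.

{\rm (ii)} For atoms $\psi_Q$ we have $\|\sum_Qc_Q\psi_Q|\ce^s_{u,p,q}(\R)\|\ls\|c|e^s_{u,p,q}\|$.
\end{prop}

Since $s>0$, the series in (ii) converges absolutely in $L_1^{\rm loc}$.

We fix two families $\phi_Q,\chi_Q$ of smooth functions, each obtained from a single function by translation and dilation. We require $\operatorname{supp}\phi_Q\subset2Q$ and $\sum_{\ell(Q)=2^{-j}}\phi_Q=1$, as well as $\operatorname{supp}\chi_Q\subset6Q$ and $\chi_Q=1$ on $5Q$. For $g\in L_1^{\rm loc}$ and $j\in\N_0$, telescoping gives
\be\label{tele}
g=\sum_{\ell(R)=2^{-j}}\phi_R\Pi_Rg+\sum_{\ell(R)\le2^{-j}}\Big(\phi_R\sum_{\ell(R')=\ell(R)/2}\phi_{R'}(\Pi_{R'}g-\Pi_Rg)\Big)
\ee
in $L_1^{\rm loc}$. The expression in large brackets is an atom for $R$ times a number $\ls o_R(g)$.

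For $a,b\in\PP$ with $s_a,s_b<m+1$ we introduce the scaled norms
\[
\|h\|_{b,Q}:=\|h(x_Q+\ell(Q)\,\cdot)|B^b(\R)\|,\qquad [h]_{b,Q}:=\|\chi_Q(h-\Pi_Qh)\|_{b,Q},
\]
likewise with $a$ in place of $b$, and the averages
\[
\langle c_R\rangle_{Q,n}:=\Big(2^{-nd}\sum_{R\in\cd_n(Q)}|c_R|^{p_b}\Big)^{1/p_b}.
\]

\begin{lem}\label{local}
Let $0<s<m+1$ and $1\le p\le u<\infty$.

{\rm (i)} We have $\langle[h]_{b,R}\rangle_{Q,n}\ls2^{-ns_b}\|h\|_{b,Q}$ for all $Q\in\cd$ and $n\in\N_0$.

{\rm (ii)} If $a\prec(s,p)$, then $\|([g]_{a,Q})_Q|e^s_{u,p,\infty}\|\ls\|g|\ce^s_{u,p,\infty}(\R)\|$.

{\rm (iii)} If $(s,u)\prec b$ and $\operatorname{supp}h_Q\subset2Q$, then
\[
\Big\|\sum_Qh_Q\Big|\ce^s_{u,p,1}(\R)\Big\|\ls\big\|(\|h_Q\|_{b,Q})_Q\big|e^s_{u,p,1}\big\| .
\]
\end{lem}

\begin{proof}
{\em Step 1.} Proof of (i). By scaling we may assume $\ell(Q)=1$. The description of Besov spaces on cubes by differences and Whitney's inequality, see \cite{DS}, give
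\[
[h]_{b,R}^{p_b}\ls\ell(R)^{s_bp_b-d}\int_{7R}\int_{\R}\frac{|\Delta_y^{m+1}h(x)|^{p_b}}{|y|^{d+s_bp_b}}\,dy\,dx .
\]
Here $\Delta_y^{m+1}$ is the difference of order $m+1$ with step $y$. Now sum over $R\in\cd_n(Q)$.

{\em Step 2.} Proof of (ii). Take $2^{-j}=\ell(Q)$ in \eqref{tele}, subtract $\Pi_Qg$ and multiply by $\chi_Q$. Only cubes $R\subset10Q$ contribute. Estimating each generation of atoms separately we find
\[
[g]_{a,Q}\ls\sum_{n=0}^\infty2^{ns_a}\Big(2^{-nd}\sum_{R\subset10Q,\ \ell(R)=2^{-n}\ell(Q)}o_R(g)^{p_a}\Big)^{1/p_a}.
\]
Put $G:=\sup_R\ell(R)^{-s}o_R(g)\one_R$. Choose $0<r<p$ with $r\le p_a$ and $\tau:=s-s_a-d(1/r-1/p_a)>0$. Because of $\ell_r\hookrightarrow\ell_{p_a}$, the $n$-th term is $\ls2^{-n\tau}\ell(Q)^s\inf_Q(M(G^r))^{1/r}$. It remains to use the maximal inequality in Morrey spaces and Proposition \ref{known}(i).

{\em Step 3.} Proof of (iii). Expand $h_Q$ by \eqref{tele} with $2^{-j}=\ell(Q)$. Write the moduli of its atomic coefficients as $\omega(Q,R)\|h_Q\|_{b,Q}$. By Proposition \ref{known}(i), applied to the rescaled function in $B^b$, these numbers satisfy the assumptions of Lemma \ref{seq}(iii) with $(\sigma,v)=b$. That lemma and Proposition \ref{known}(ii) prove the claim.
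\end{proof}

\section{Polynomial capacities}\label{s3}

\subsection{Elementary properties}

\begin{lem}\label{elem}
{\rm (i)} Stability implies \eqref{stab} with $B_1,B_2$ in the two quotient norms replaced by any bounded open sets $U_1,U_2$ with $\overline{U_1}\subset U_2$.

{\rm (ii)} If $\Omega$ is $(a,c)$-stable and $(c,b)$-stable of degree $m$, then it is $(a,b)$-stable of degree $m$.

{\rm (iii)} If $b\prec a$, then every open set is $(a,b)$-stable of every degree.
\end{lem}

\begin{proof}
For (i), cover $\overline{U_1}$ by finitely many balls $B(y,t)$ with $t\le1$ and $B(y,2t)\subset U_2$. Apply \eqref{stab} to the sets $\Omega_{x+ry,tr}$ and glue the extensions by a partition of unity. All norms on $\cp$ are equivalent, so (i) follows. Part (ii) follows from (i) for the pairs $(B_1,B_{3/2})$ and $(B_{3/2},B_2)$. Part (iii) follows from the local embedding of $B^a$ into $B^b$.
\end{proof}

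For the rest of this section and in Section \ref{s4} we assume that $a\prec b$ and that $\Omega$ is $(a,b)$-stable of degree $m:=\lfloor s_b\rfloor$. For $Q\in\cd$ we define a strong and a weak seminorm by
\begin{align*}
\nu_Q(f)&:=\inf\{\|h\|_{b,Q}:\ h=f\text{ on }\Omega\cap3Q\},\\
\mu_Q(f)&:=\inf\{\|h\|_{a,Q}:\ h=f\text{ on }\Omega\cap5Q\}.
\end{align*}
If $\Omega\cap3Q\neq\emptyset$, both are norms on $\cp$. By Lemma \ref{elem}(i),
\be\label{stabQ}
\nu_Q(P)\le\ve|P|_Q+\Lambda(\ve)\mu_Q(P),\qquad P\in\cp,\quad Q\in\cd,\quad\ve>0 .
\ee
Multiplication by $\chi_QP$ shows that
\be\label{e1}
\nu_Q(P)\ls\nu_Q(1)|P|_Q\ls|P|_Q,\qquad\mu_Q(P)\ls|P|_Q .
\ee
If $\ell(R)=2^{-n}\ell(Q)$, then a dilation gives
\be\label{e2}
\nu_R\le C_n\nu_Q\quad\text{if }3R\subset3Q,\qquad\quad\mu_R\le C_n\mu_Q\quad\text{if }R\subset Q .
\ee
Moreover, since $a\prec b$,
\be\label{e3}
\nu_R(h-\Pi_Rh)+\mu_R(h-\Pi_Rh)+|\Pi_{R'}h-\Pi_Rh|_R\ls[h]_{b,R},\qquad R'\in\cd_1(R).
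\ee
We also note that $5R\subset3Q$ for every proper dyadic subcube $R$ of $Q$.

\begin{lem}\label{K}
For every $Q\in\cd$ there are a linear map $K_Q:\cp\to B^b(\R)$ and numbers $w(Q,R)\ge0$, $R\subset Q$, such that $K_QP=P$ on $\Omega\cap3Q$ and
\[
\|K_QP\|_{b,Q}\ls\nu_Q(P),\qquad[K_QP]_{b,R}\le w(Q,R)\nu_Q(P),\qquad\langle w(Q,R)\rangle_{Q,n}\ls2^{-ns_b}.
\]
\end{lem}

\begin{proof}
If $\Omega\cap3Q=\emptyset$, take $K_Q=0$ and $w=0$. Otherwise let $(P_i)$ be an Auerbach basis of $(\cp,\nu_Q)$. Choose $h_i$ with $h_i=P_i$ on $\Omega\cap3Q$ and $\|h_i\|_{b,Q}\le2$. Put $K_QP_i:=h_i$ and $w(Q,R):=\sum_i[h_i]_{b,R}$, and use Lemma \ref{local}(i).
\end{proof}

\subsection{Chains of seminorms}

Along a decreasing chain of cubes our problem becomes finite dimensional. The next definition records what is needed. Fix $A\ge1$, $\kappa>0$ and a positive function $\Lambda$ on $(0,\infty)$.

\begin{defi}
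A \emph{system} consists of numbers $\lambda_j>0$ and seminorms $\nu_j,\mu_j$ on $\cp$, $j\in\N_0$, with the following properties, where
\[
|P|_j:=\lambda_j\max_\alpha2^{-j|\alpha|}|D^\alpha P(0)| .
\]
\begin{itemize}
\item[(S1)] $A^{-1}\le\lambda_{j+1}/\lambda_j\le A$, \ $\nu_j+\mu_j\le A|\cdot|_j$ \ and \ $\nu_{j+1}\le A\nu_j$.
\item[(S2)] $\nu_j\le\ve|\cdot|_j+\Lambda(\ve)\mu_j$ for all $\ve>0$.
\item[(S3)] For all $i\in\N_0$ and $P\in\cp$ there are $P_i=P,P_{i+1},P_{i+2},\ldots\in\cp$ such that
\[
|P_{j+1}-P_j|_j+\nu_{j+1}(P_{j+1})+\mu_{j+1}(P_{j+1})\le A\,2^{-\kappa(j-i)}\nu_i(P),\qquad j\ge i .
\]
\end{itemize}
\end{defi}

Multiplying all $\lambda_j,\nu_j,\mu_j$ by the same constant gives another system, so we may always assume $\lambda_0=1$. Shifting the index and dilating the variable accordingly gives a system as well.

\begin{lem}\label{qual}
In any system, let $V$ be the space of all sequences $U=(U_j)_j$ in $\cp$ with
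\[
|U_{j+1}-U_j|_j+\mu_j(U_j)=O(2^{-\kappa j}).
\]
Then $\liminf_{j\to\infty}\nu_j(U_j)=0$ for every $U\in V$.
\end{lem}

\begin{proof}
{\em Step 1.} Good indices. By (S1), $\xi:=\liminf_jj^{-1}\log_2\lambda_j$ is finite. Choose $t\in(0,\kappa)$ and $k\in\mathbb Z$ with $k<\xi+t<k+1$, and put $z_j:=\log_2\lambda_j+(t-k)j$. Then $z_j\to\infty$ and $\liminf_j(z_j-j)=-\infty$. We call $j$ \emph{good} if
\[
z_i\ge z_j\quad\text{for all }i\ge j,\qquad z_i-i\ge z_j-j\quad\text{for all }i\le j .
\]
There are arbitrarily large $j_1$ with the second property. For each of them, a minimum point of $z$ on $\{j_1,j_1+1,\ldots\}$ is good. So there are infinitely many good indices.

Write $P=P'+P''$, where $P'$ collects the monomials of degree at most $k$. One of the two parts may be absent. For good $j$ the definition of $|\cdot|_j$ yields
\be\label{dich}
|P'|_j\le2^{t(i-j)}|P|_i\quad\text{if }i\ge j,\qquad|P''|_j\le2^{-t(j-i)}|P|_i\quad\text{if }i\le j .
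\ee

{\em Step 2.} Limit jets. Let $U\in V$. Since $t<\kappa$, the first inequality in \eqref{dich} shows that $JU:=\lim_jU_j'$ exists. We sum the increments of $U_i'$ over $i\ge j$ and those of $U_i''$ over $i<j$. This gives
\be\label{jet}
|U_j-JU|_j=O(2^{-tj})\qquad\text{along the good indices.}
\ee
Apply \eqref{jet} to preimages of a basis of the finite dimensional space $J(V)$. For $P\in J(V)$ and good $j$ we obtain $\mu_j(P)\le C2^{-tj}|P|_0$. On the other hand $|P|_j\ge2^{z_j-tj}|P|_0$, because $P=P'$. Hence $\mu_j(P)\le C2^{-z_j}|P|_j$. By (S2) there are numbers $\ve_j$, tending to zero along the good indices, with
\be\label{small}
\nu_j(P)\le\ve_j|P|_j,\qquad P\in J(V).
\ee

{\em Step 3.} Let $V^+$ be the subspace of those $U\in V$ for which also $\nu_j(U_j)=O(2^{-\kappa j})$. We claim that $J(V^+)=J(V)$. Let $j$ be good and $P\in J(V)$. Take the sequence from (S3) which starts from $P$ at the index $j$, and put $P$ at all earlier indices. This is an element $W$ of $V^+$. By \eqref{dich} and \eqref{small},
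\[
|JW-P|_j\le A\sum_{i\ge j}2^{(t-\kappa)(i-j)}\nu_j(P)\le\tfrac12|P|_j
\]
if $j$ is large. Here $j$ can be chosen independently of $P$. By Riesz' lemma $J(V^+)$ is not a proper subspace of $J(V)$.

Now let $U\in V$ and choose $W\in V^+$ with $JW=JU$. By \eqref{jet},
\[
\nu_j(U_j)\le\nu_j(W_j)+A|U_j-W_j|_j\to0
\]
along the good indices.
\end{proof}

Compactness turns this into a uniform estimate.

\begin{lem}\label{quant}
There is a constant $C$, depending only on $d,m,A,\kappa,\Lambda$, with the following property. If in some system $\nu_0(U_0)\le1$ and
\[
|U_{j+1}-U_j|_j\le1,\qquad\mu_{j+1}(U_{j+1})\le1,\qquad0\le j<n,
\]
then $\nu_n(U_n)\le C$.
\end{lem}

\begin{proof}
{\em Step 1.} We claim that there is $N\in\N$ such that in every system
\be\label{contr}
\nu_0(P)\le1,\quad\max_{1\le j\le N}\mu_j(P)\le\frac1N\qquad\Longrightarrow\qquad\min_{1\le j\le N}\nu_j(P)\le\frac12 .
\ee
Assume that for each $N$ we have a system with $\lambda_0=1$ and a polynomial $P$ violating \eqref{contr}. Take $(P_j)_j$ from (S3) with $i=0$ and put $W_j:=P-P_j$. Then $W_0=0$ and $|W_{j+1}-W_j|_j\le A2^{-\kappa j}$. For $1\le j\le N$ we have
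\[
\mu_j(W_j)\le\frac1N+A2^{-\kappa(j-1)},\qquad\nu_j(W_j)\ge\frac12-A2^{-\kappa(j-1)} .
\]
For fixed $j$ the numbers $\lambda_j$ lie in $[A^{-j},A^j]$, the polynomials $W_j$ are bounded, and the seminorms $\nu_j,\mu_j$ are equicontinuous, all uniformly in $N$. Along a subsequence all of them converge for every $j$, the seminorms locally uniformly. The limit is again a system. For (S3) this follows by passing to a further subsequence, once $i$ and the starting polynomial are fixed. In the limit system we have $W\in V$ and $\liminf_j\nu_j(W_j)\ge1/2$. This contradicts Lemma \ref{qual}.

{\em Step 2.} Put $y_j:=\nu_j(U_j)$. By (S1), $y_{j+1}\le A(y_j+A)$. Let $i+N\le n$. For $i<j\le i+N$ we have $\mu_j(U_i)+\nu_j(U_j-U_i)\le C_1$, with $C_1\ge1$ depending only on $A$ and $N$. If $y_i\ge Y:=2NC_1$, we apply \eqref{contr} to $U_i/y_i$ in the shifted system. We find $j\in(i,i+N]$ with $y_j\le y_i/2+C_1\le y_i$. If $y_i<Y$, then $y_{i+1}\le A(Y+A)$. Starting from $i=0$, we therefore reach an index $i\in(n-N,n]$ with $y_i\le A(Y+A)$. Fewer than $N$ further steps lead to $n$.
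\end{proof}

\subsection{The decay of the capacities}

\begin{prop}\label{key}
Let $0<\tau<s_b$. Then for all $Q\in\cd$, $n\in\N$ and $P\in\cp$,
\[
\langle\nu_R(P)\rangle_{Q,n}\le C\,2^{-n\tau}\nu_Q(P)+C_n\,\mu_Q(P),
\]
where $C$ is independent of $n$, and both constants are independent of $Q$ and $P$.
\end{prop}

\begin{proof}
We may assume $\nu_Q(P)>0$. Put $\kappa:=(s_b-\tau)/2$ and $h:=K_QP$.

{\em Step 1.} A weight. For sequences indexed by the dyadic subcubes of $Q$ let $\|c\|_*:=\sup_k2^{k\tau}\langle c_R\rangle_{Q,k}$ and
\[
(\mathcal Wc)_R:=\sum_{R\subsetneq R'\subset Q}\Big(\frac{\ell(R')}{\ell(R)}\Big)^\kappa w(R',R)\,c_{R'}+\sum_{R'\sim R}c_{R'} .
\]
Here $R'\sim R$ means that $R'\subset Q$ and that $R'\in\cd_1(R)$ or $R\in\cd_1(R')$. By Lemma \ref{K}, the terms of the first sum with $\ell(R')=2^i\ell(R)$ define an operator of norm $\ls2^{i(\kappa+\tau-s_b)}=2^{-i\kappa}$. So $\|\mathcal Wc\|_*\le C_0\|c\|_*$ with $C_0$ independent of $Q$.

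Now let $c_Q:=\nu_Q(P)$, let $c_R:=[h]_{b,R}+\mu_R(P)$ for $R\in\cd_k(Q)$ with $1\le k\le n$, and let $c_R:=0$ otherwise. Put $\rho:=\sum_{k\ge0}(2C_0)^{-k}\mathcal W^kc$. All $\rho_R$ are positive. By Lemma \ref{K} and \eqref{e2},
\be\label{rho}
c\le\rho,\qquad\mathcal W\rho\le2C_0\rho,\qquad\|\rho\|_*\le2\|c\|_*\le C\nu_Q(P)+C_n\mu_Q(P).
\ee

{\em Step 2.} A system. Fix $R\in\cd_n(Q)$ and a decreasing chain $Q_j\in\cd_j(Q)$, $j\in\N_0$, with $Q_n=R$. Choose coordinates in which $\ell(Q)=1$ and the origin lies in all $\overline{Q_j}$. Put
\[
\lambda_j:=1/\rho_{Q_j},\qquad\nu_j:=\lambda_j\nu_{Q_j},\qquad\mu_j:=\lambda_j\mu_{Q_j} .
\]
Then $|\cdot|_j$ is uniformly equivalent to $\lambda_j|\cdot|_{Q_j}$. Property (S1) follows from \eqref{rho}, \eqref{e1} and \eqref{e2}, and (S2) follows from \eqref{stabQ}.

To check (S3), let $\pi\in\cp$ and $g:=K_{Q_i}\pi$. Put $\pi_i:=\pi$ and $\pi_j:=\pi-\Pi_{Q_j}g$ for $j>i$. Then $|\pi_{i+1}-\pi_i|_{Q_i}\ls\nu_{Q_i}(\pi)$. For $j>i$ we have $\pi_j=g-\Pi_{Q_j}g$ on $\Omega\cap5Q_j$. Hence \eqref{e3} and Lemma \ref{K} give
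\[
|\pi_{j+1}-\pi_j|_{Q_j}+\nu_{Q_j}(\pi_j)+\mu_{Q_j}(\pi_j)\ls w(Q_i,Q_j)\,\nu_{Q_i}(\pi).
\]
By \eqref{rho}, $\lambda_jw(Q_i,Q_j)\le2C_02^{-\kappa(j-i)}\lambda_i$. This proves (S3). The resulting $A$ and $\Lambda$ do not depend on $Q$, $P$, $n$ or the chain.

{\em Step 3.} Put $U_j:=\Pi_{Q_j}h$. We have $\nu_Q(U_0)+|U_1-U_0|_Q\ls c_Q$. For $1\le j\le n$ we have $h=P$ on $\Omega\cap5Q_j$, and \eqref{e3} yields
\[
|U_{j+1}-U_j|_{Q_j}+\mu_{Q_j}(U_j)\ls c_{Q_j}\le\rho_{Q_j}.
\]
Lemma \ref{quant} now shows that $\nu_R(\Pi_Rh)\ls\rho_R$, uniformly in $n$. Consequently
\[
\nu_R(P)=\nu_R(h)\le[h]_{b,R}+\nu_R(\Pi_Rh)\ls\rho_R .
\]
Taking the average over $R$ and using \eqref{rho} we obtain the claim.
\end{proof}

\section{Extension operators for the spaces $\ce^s_{u,p,q}(\Omega)$}\label{s4}

In this section we prove Theorem \ref{main2}. For an integer $L$, let $\ct_j$ be the family of dyadic cubes with side length $2^{-Lj}$ and $\ct:=\bigcup_{j\ge0}\ct_j$. From now on the \emph{children} of $Q\in\ct$ are the cubes in $\cd_L(Q)$.

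\subsection{Passing from a cube to its children}

\begin{lem}\label{step}
Let $L$ be sufficiently large and then $\ve_0>0$ sufficiently small. For every $Q\in\ct$ there are a linear map $T_Q:B^a(\Omega\cap5Q)\to\cp$ and numbers $\omega_R\ge0$, $R\in\cd_L(Q)$, with $\langle\omega_R\rangle_{Q,L}\le2^{-L\sigma}$ and
\[
\nu_R(P-T_QP)\le\omega_R\,\nu_Q(P),\qquad\nu_R(T_Qf)\ls\mu_Q(f)
\]
for all $P\in\cp$ and $f\in B^a(\Omega\cap5Q)$. Moreover, $T_Q=0$ if $\nu_Q(1)\le\ve_0$.
\end{lem}

\begin{proof}
{\em Step 1.} Let $\nu_Q(1)\le\ve_0$ and $h:=K_QP$. By \eqref{e1}, \eqref{e2} and Lemma \ref{K},
\[
\nu_R(P)\le[h]_{b,R}+\nu_R(\Pi_Rh)\le\big(w(Q,R)+C_L\ve_0\big)\nu_Q(P)=:\omega_R\,\nu_Q(P).
\]
The average of $\omega_R$ is at most $C2^{-Ls_b}+C_L\ve_0$.

{\em Step 2.} Let $\nu_Q(1)>\ve_0$. By John's theorem, $\nu_Q$ and $\mu_Q$ are equivalent to Hilbert norms on $\cp$, with constants depending only on $\dim\cp$. Let $(P_i)$ be a basis which is orthonormal for the first Hilbert norm and orthogonal for the second. Let $P_i^*$ be the coordinate functionals. For $\delta>0$ put $I:=\{i:\mu_Q(P_i)>\delta\}$.

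If $i\in I$, then $|P_i^*|\ls\delta^{-1}\mu_Q$ on $\cp$. By the Hahn-Banach theorem $P_i^*$ extends to $B^a(\Omega\cap5Q)$ with the same bound. Put $T_Qf:=\sum_{i\in I}P_i^*(f)P_i$. Then $\nu_R(T_Qf)\le C_L\delta^{-1}\mu_Q(f)$ and
\[
\nu_R(P-T_QP)\le C\sum_{i\notin I}\nu_R(P_i)\;\nu_Q(P)=:\omega_R\,\nu_Q(P).
\]
By Proposition \ref{key} with $\tau:=(\sigma+s_b)/2$, the average of $\omega_R$ is at most $C2^{-L\tau}+C_L\delta$.

It remains to choose first $L$ and then $\delta$ and $\ve_0$.
\end{proof}

\subsection{Three types of cubes}

This subsection is needed to cover all values of $q$. We fix $L\ge3$ as in Lemma \ref{step} and so large that $2^{-L\sigma}\le1/3$. We also require that for every $P\in\cp$ the cube $Q$ has a child $R$ with $|P|\ge|P|_Q/2$ on $6R$. For large $L$ a child at a maximum point of $|P|$ will do. Put $\theta_Q:=\nu_Q(1)$. With a small $\ve_1>0$, we call $Q\in\ct$
\begin{itemize}
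\item \emph{thin} if $\theta_Q\le\ve_0$;
\item \emph{full} if it is not thin and $\nu_Q(P)\ge\ve_1|P|_Q$ for all $P\in\cp$;
\item \emph{mixed} otherwise.
\end{itemize}
We take $\ve_0$ and $\ve_1$ so small that every cube with $3Q\subset\Omega$ is full. If $Q$ is mixed, there is $P$ with $|P|_Q=1$ and $\nu_Q(P)<\ve_1$. For the child $R$ just described, multiplication by $\chi_R/P$ gives $\theta_R\ls\nu_R(P)\le C_L\ve_1$. After decreasing $\ve_1$ we may therefore assume that every mixed cube has a thin child.

Let $\cg$ consist of the mixed cubes and of those full cubes which have a child that is not full. Put $\gamma_Q:=1$ for $Q\in\cg$, $\gamma_Q:=\theta_Q$ for thin $Q$, and $\gamma_Q:=0$ for all other $Q\in\cd$.

\begin{lem}\label{carleson}
We have $\sum_{R\subset Q}\gamma_R|R|\ls|Q|$ for all $Q\in\cd$.
\end{lem}

\begin{proof}
Let $Q$ be thin. Lemma \ref{step} with $P=1$ gives $\sum_{R\in\cd_L(Q)}\theta_R|R|\le\theta_Q|Q|/3$. Let $\mathcal F(Q)$ consist of those $R\in\ct$, $R\subsetneq Q$, for which all $R'\in\ct$ with $R\subsetneq R'\subset Q$ are thin. By iteration,
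\be\label{thin}
\sum_{R\in\mathcal F(Q)}\theta_R|R|\le\frac{\ve_0}2|Q| .
\ee
So the members of $\mathcal F(Q)$ which are not thin cover at most half of $Q$. If $x$ is any other point of $Q$, then all cubes of $\ct$ with $x\in R\subset Q$ are thin.

Every $Q\in\cg$ has a thin child or grandchild. Hence there is $G_Q\subset Q$ with $|G_Q|\ge2^{-2Ld-1}|Q|$ such that all cubes of $\ct$ which meet $G_Q$ and lie at least two generations below $Q$ are thin. No member of $\cg$ is thin, so each point belongs to at most two of the sets $G_Q$. This proves the estimate for the sum over $\cg$.

Finally, it is enough to consider $Q\in\ct$. The thin subcubes of $Q$ are covered by families $\{R\}\cup\mathcal F(R)$, where $R$ is thin and is either $Q$ itself or a child of a member of $\cg$ contained in $Q$. Now apply \eqref{thin} to each family.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let the parameters satisfy \eqref{adm}. Let $f=g|_\Omega$ with $\|g|\ce^s_{u,p,q}(\R)\|\le1$. Put $o_Q:=o_Q(g)$ and $t_Q:=o_Q+[g]_{a,Q}$. Proposition \ref{known} and Lemmas \ref{local}(ii), \ref{carleson} and \ref{seq}(i) give
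\be\label{data}
\|(o_Q)_Q|e^s_{u,p,q}\|+\|(t_Q)_Q|e^s_{u,p,\infty}\|+\|(\gamma_Qt_Q)_Q|e^s_{u,p,1}\|\ls1 .
\ee
Note that $\mu_Q(f-\Pi_Qg)\le t_Q$. We first construct polynomials $P_Q$, $Q\in\ct$, which depend linearly on $f$ and approximate $\Pi_Qg$ with respect to $\nu_Q$.

\medskip
{\em Step 1.} Full cubes. If $Q$ is full, then \eqref{stabQ} with $\ve=\ve_1/2$ gives $|P|_Q\ls\mu_Q(P)$ on $\cp$. By the Hahn-Banach theorem there is a projection $O_Q$ of $B^a(\Omega\cap5Q)$ onto $\cp$ with $|O_Q\,\cdot|_Q\ls\mu_Q$. Since $O_Qf-\Pi_Qg=O_Q(f-\Pi_Qg)$, we get
\be\label{obs}
\frac1{|Q|}\int_Q|O_Qf-g|\ls t_Q .
\ee
Consider the maximal cubes $R\in\cg$ with $R\subset Q$, and let $Z$ be the part of $Q$ which they do not cover. By the definition of $\cg$ these cubes are full, and so are all subcubes of $Q$ in $\ct$ which meet $Z$. Define $f_Q:=O_Rf$ on each maximal cube $R$, $f_Q:=g$ on $Z$, and
\[
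P_Q:=\Pi_Qf_Q .
\]
This depends only on $f$, and linearly. Indeed, \eqref{data} shows that $t_R\to0$ when $R$ shrinks to $x$, for almost every $x$. So by \eqref{obs}, for almost every $x\in Z$ the value $g(x)$ is the limit of the means of $O_Rf$ over $R$. From \eqref{obs} we also obtain
\be\label{vfull}
|P_Q-\Pi_Qg|_Q\ls\frac1{|Q|}\int_Q|f_Q-g|\ls\frac1{|Q|}\sum_{R\subset Q}|R|\,\gamma_Rt_R .
\ee

{\em Step 2.} The other cubes. Let $R\in\ct$ be thin or mixed. If $\ell(R)=1$, put $P_R:=0$. If $R$ is a child of $Q$, put
\[
P_R:=P_Q+T_Q(f-P_Q).
\]
In the second case
\[
P_R-\Pi_Rg=({\rm id}-T_Q)(P_Q-\Pi_Qg)+T_Q(f-\Pi_Qg)+(\Pi_Qg-\Pi_Rg).
\]
The parent $Q$ either belongs to $\cg$ or is thin, and then $T_Q=0$. Moreover $\nu_R(\Pi_Qg-\Pi_Rg)\ls\theta_Qo_Q$ by \eqref{e1} and \eqref{e2}. With the abbreviation $v_Q:=\nu_Q(P_Q-\Pi_Qg)$, Lemma \ref{step} yields
\be\label{rec}
v_R\le\omega_Rv_Q+C\gamma_Qt_Q .
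\ee
In the first case $v_R\ls o_R$.

Together with \eqref{vfull} this shows that $v_R\le y_R$ on $\ct_0$ and $v_R\le\omega_Rv_Q+y_R$ for every child $R$ of every $Q\in\ct$, where $\|y|e^s_{u,p,1}\|\ls1$. Here we used \eqref{data} and Lemma \ref{seq}(ii), and we passed to neighbours. By iteration,
\[
v_R\le\sum_{Q\in\ct,\ Q\supset R}\omega(Q,R)\,y_Q,\qquad\omega(Q,R):=\prod_{R'\in\ct,\ R\subset R'\subsetneq Q}\omega_{R'} .
\]
Since $\langle\omega(Q,R)\rangle_{Q,kL}\le2^{-kL\sigma}$, Lemma \ref{seq}(iii) gives
\be\label{v}
\|(v_Q)_{Q\in\ct}|e^s_{u,p,1}\|\ls1 .
\ee

{\em Step 3.} The operator. If $3Q\subset\Omega$, then $P_Q=\Pi_Qf$. Hence $\sum_{Q\in\ct_j}\phi_QP_Q\to f$ in $L_1^{\rm loc}(\Omega)$, that is,
\[
f=\sum_{R\in\ct_0}\phi_RP_R+\sum_{j=0}^\infty\sum_{R\in\ct_{j+1}}\sum_{Q\in\ct_j}\phi_R\phi_Q(P_R-P_Q)\qquad\text{on }\Omega .
\]
The differences $P_R-P_Q$ may be large outside $\Omega$. So we replace them by better extensions. Let $\widetilde K_R$ be the identity if $R$ is full, and $\widetilde K_R:=K_R$ otherwise. Define
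\[
Ef:=\sum_{R\in\ct}h_R,\qquad h_R:=\begin{cases}\phi_RP_R,&R\in\ct_0,\\[1mm]
\sum_{Q\in\ct_j}\phi_R\phi_Q\widetilde K_R(P_R-P_Q),&R\in\ct_{j+1}.\end{cases}
\]
On $\Omega$ the two series agree term by term. None of our choices depends on $s,u,p,q$.

If $\phi_R\phi_Q\neq0$, then $3R\subset3Q$. By \eqref{e1} and \eqref{e2},
\be\label{coef}
\nu_R(P_R-P_Q)\ls v_R+v_Q+\theta_Ro_Q .
\ee
Let $R$ be full. Then $|\cdot|_R\ls\nu_R$ on $\cp$. So $h_R$ is an atom for $R$ times a number $\ls\sum_Q(v_R+v_Q+o_Q)$, where $Q$ runs through the boundedly many cubes with $\phi_R\phi_Q\neq0$. For $R\in\ct_0$ the same holds with $v_R+o_R$. By \eqref{data}, \eqref{v} and Proposition \ref{known}(ii), the sum of these terms has norm $\ls1$ in $\ce^s_{u,p,q}(\R)$.

For the remaining cubes $\theta_R\ls\gamma_R$. Thus Lemma \ref{K} and \eqref{coef} give
\[
\|h_R\|_{b,R}\ls\sum_Q(v_R+v_Q+\gamma_Ro_Q).
\]
We pass to neighbours and use \eqref{data}, \eqref{v} and Lemma \ref{seq}(i). It follows that the right-hand side has norm $\ls1$ in $e^s_{u,p,1}$. By Lemma \ref{local}(iii), the sum of these terms has norm $\ls1$ in $\ce^s_{u,p,1}(\R)\hookrightarrow\ce^s_{u,p,q}(\R)$.

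Hence $Ef|_\Omega=f$ and $\|Ef|\ce^s_{u,p,q}(\R)\|\ls1$. The proof is complete. \qed

\section{Interpolation on open sets}\label{s5}

We shall use the method of retracts, see \cite[Thm.~6.4.2]{BL}. If $X_0(\Omega)$ and $X_1(\Omega)$ have a common linear extension operator, then $[X_0(\Omega),X_1(\Omega)]_\Theta$ is the space of restrictions of $[X_0(\R),X_1(\R)]_\Theta$, with an equivalent norm.

\subsection{Proof of Theorem \ref{main1}}

We begin with the necessity of the capacity condition.

\begin{prop}\label{nec}
If \eqref{GN} holds, then there is $\eta>0$ such that $\Omega$ is $((s-\eta,p),(s+\eta,p))$-stable of every degree.
\end{prop}

\begin{proof}
Write $X^t:=F^t_{p,q}$ and $\tau:=\min(s-s_0,s_1-s)$, and put
\[
J_j(f):=\max_{i=0,1}2^{j(s-s_i)}\|f|X^{s_i}(\Omega)\|,\qquad j\in\N_0 .
\]
By \eqref{GN}, $\|f|X^s(\Omega)\|\ls J_j(f)$ for all $j$.

{\em Step 1.} We claim that there is $\kappa\in(0,\tau/2)$ such that, for each $j$, every $f\in X^{s_1}(\Omega)$ has an extension $H$ with
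\be\label{exp}
2^{ls}\|\Delta_lH|L_p\|\ls2^{-\kappa|l-j|}J_j(f),\qquad l\in\N_0 .
\ee
Let $J_j(f)\le1$. Choose an extension $h$ with norm $\ls1$ in $X^s(\R)\hookrightarrow B^s_{p,\max(p,q)}(\R)$. The numbers
\[
c_l:=\sum_i2^{-\tau|i-l|}2^{is}\|\Delta_ih|L_p\|
\]
have norm $\ls1$ in $\ell_{\max(p,q)}$, and
\[
2^{l(s-s_0)}\|h-S^lh|X^{s_0}(\R)\|+2^{l(s-s_1)}\|S^lh|X^{s_1}(\R)\|\ls c_l .
\]
On $\Omega$ the two functions $h-S^lh$ and $S^lh$ add up to $f$. Therefore
\begin{align*}
J_l\big((h-S^lh)|_\Omega\big)&\ls c_l+2^{-\tau(l-j)}\qquad\text{if }l>j,\\
J_l\big(S^lh|_\Omega\big)&\ls c_l+2^{-\tau(j-l)}\qquad\text{if }0\le l<j .
\end{align*}
Since $\max(p,q)<\infty$, there is $N$, independent of $f$ and $j$, with the following property. For some $l_+\in[j+N,j+2N]$ the first left-hand side is at most $1/4$. If $j\ge2N$, the same holds for the second one with some $l_-\in[j-2N,j-N]$. If $j<2N$, we read $S^{l_-}h$ as zero. Thus
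\[
f=(S^{l_+}h-S^{l_-}h)|_\Omega+f_++f_-,\qquad J_{l_\pm}(f_\pm)\le\tfrac14 .
\]
Repeat this decomposition for $f_+$ and $f_-$, and so on. After $n$ rounds there are at most $2^n$ remainders. Each satisfies $J_l\le4^{-n}$ for some $l$ with $|l-j|\le2Nn$, so their sum tends to zero in $X^s(\Omega)$. The band limited functions produced in round $n$ have total norm $\ls2^{-n}$ in $B^s_{p,1}(\R)$, and their blocks $\Delta_l$ vanish for $|l-j|>2Nn+1$. The sum $H$ of all these functions extends $f$ and satisfies \eqref{exp} for every $\kappa\le1/(2N)$.

{\em Step 2.} Put $\eta:=\kappa/2$, $a:=(s-\eta,p)$ and $b:=(s+\eta,p)$. Fix a degree $m$. Let $2^{-k-1}<r\le2^{-k}$, $n\in\N$ and $P\in\cp$ satisfy
\[
\|P|L_\infty(B_1)\|\le1,\qquad\|P|B^a(\Omega_{x,r}\cap B_2)\|\le2^{-n(s_1-s_0)} .
\]
We shall prove that
\be\label{goal}
\|P|B^b(\Omega_{x,r}\cap B_1)\|\ls2^{-n\tau/2}.
\ee
The left-hand side is always $\ls\|P|L_\infty(B_1)\|$, so \eqref{stab} will follow by homogeneity. We may assume that there is a point $y_0\in\Omega_{x,r}\cap B_1$.

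Take $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $f$ be the restriction of $(\chi P)((\cdot-x)/r)$ to $\Omega$. Since $0<s_0<s-\eta$, a dilation gives
\[
\|f|X^{s_0}(\Omega)\|\ls2^{-n(s_1-s_0)}2^{k(s_0-d/p)},\qquad\|f|X^{s_1}(\Omega)\|\ls2^{k(s_1-d/p)} .
\]
Hence $J_{k+n}(f)\ls2^{k(s-d/p)}2^{-n(s_1-s)}$. Take $H$ from Step 1 with $j=k+n$ and put $H_l:=(\Delta_{k+l}H)(x+r\,\cdot)$ for $l\ge-k$. By \eqref{exp},
\[
\|H_l|L_p\|\ls2^{-n(s_1-s)}2^{-ls-\kappa|l-n|}\le2^{-n\tau/2}\,2^{-ls-\kappa|l|} .
\]
Let $H^+:=\sum_{l\ge0}H_l$ and $H^-:=\sum_{l<0}H_l$. Then $H^++H^-=P$ on $\Omega_{x,r}\cap B_1$, and $\|H^+|B^b(\R)\|\ls2^{-n\tau/2}$.

If $|\alpha|\ge s-\eta-d/p$, then Bernstein's inequality yields
\[
\|D^\alpha H^-|L_\infty\|\ls2^{-n\tau/2}\sum_{l<0}2^{l(|\alpha|+d/p-s+\kappa)}\ls2^{-n\tau/2}.
\]
If $|\alpha|<s-\eta-d/p$, then the Sobolev embedding of $B^a$ gives
\[
|D^\alpha H^-(y_0)|\le|D^\alpha P(y_0)|+|D^\alpha H^+(y_0)|\ls2^{-n\tau/2}.
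\]
By Taylor's formula each derivative of $H^-$ is $\ls2^{-n\tau/2}$ on $B_2$. So the extension $H^++\chi H^-$ proves \eqref{goal}.
\end{proof}

\noindent{\em Proof of Theorem \ref{main1}.}
Assume (i). By Lemma \ref{elem} we may decrease $\eta$ until $\lfloor s+\eta\rfloor=\lfloor s\rfloor$. Theorem \ref{main2} with $\sigma=s+\eta/2$ then gives (ii) for the neighbourhood $\{c\in\PP:(s-\eta,p)\prec c\prec(\sigma,p)\}$. The method of retracts and \eqref{F} on $\R$ show that (ii) implies (iii). Clearly (iii) implies (iv). The multiplicative inequality for the complex method leads from (iv) to (v). Finally, (v) implies (i) by Proposition \ref{nec}. \qed

\medskip
\noindent{\em Proof of Corollary \ref{scale}.}
Let $(s,p)$ be regular. By Theorem \ref{main1}, Proposition \ref{nec} and Lemma \ref{elem}, $\Omega$ is $(a,b)$-stable of every degree for all $a,b$ in a neighbourhood of $(s,p)$. So the regular set is open. Lemma \ref{elem}(ii) now gives:
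\be\label{comp}
\text{$\Omega$ is $(a,b)$-stable of every degree if $a,b$ lie in the same component.}
\ee
In (i) we take $a=(s_0-\eta,p_0)$, $b=(s_1+2\eta,p_1)$ and $\sigma=s_1+\eta$ with small $\eta>0$. Theorem \ref{main2} provides a common extension operator, and \eqref{F} follows. Part (ii) follows from (i) and from the implication (iv)$\Rightarrow$(i) of Theorem \ref{main1}. \qed

\subsection{Proof of Theorem \ref{main3}}

We need the classical comparison between capacities and contents in the following form.

\begin{lem}\label{frost}
Let $U\subset B_2$ be open and nonempty, $(s,p)\in\PP$ and $0\le\beta\le d$. With constants independent of $U$ the following holds.

{\rm (i)} If $\gamma\in\N_0^d$ and $s-|\gamma|>(d-\beta)/p$, then for all polynomials $P$,
\[
\ch^\beta_\infty(U)\,\inf_U|D^\gamma P|^p\ls\|P|B^s_{p,p}(U)\|^p .
\]

{\rm (ii)} If $s<1$ and $0<\alpha\le d-sp$, then $\|1|B^s_{p,p}(U)\|^p\ls\ch^\alpha_\infty(U)$.
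\end{lem}

\begin{proof}
By Frostman's lemma there is a measure $\mathfrak m$ with compact support in $U$ such that $\mathfrak m(B(y,t))\le t^\beta$ for all balls and $\ch^\beta_\infty(U)\ls\mathfrak m(U)$. For every extension $h$ of $P|_U$ we have
\[
\|\Delta_jD^\gamma h|L_p(\mathfrak m)\|\ls2^{j(|\gamma|+(d-\beta)/p)}\|\Delta_jh|L_p\| .
\]
Summation over $j$ gives (i).

For (ii), cover $U$ by balls with radii $r_i\le2$. Let $\psi_i$ be standard bump functions with values in $[0,1]$ which equal one on these balls. Then $h:=\sup_i\psi_i$ equals one on $U$, and $|h(x)-h(y)|^p\le\sum_i|\psi_i(x)-\psi_i(y)|^p$. Using the norm with first differences we get $\|h|B^s_{p,p}(\R)\|^p\ls\sum_ir_i^{d-sp}\ls\sum_ir_i^\alpha$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main3}.}
We put $a:=(s-\eta,p)$ and $b:=(s+\eta,p)$ with small $\eta>0$.

{\em Step 1.} Proof of (i). Only the polynomial $P=1$ matters. Let $\Omega$ be $(a,b)$-stable of degree $0$. Take $\beta:=d-(s-\eta)p$ and a positive $\alpha$ with $d-(s+\eta)p<\alpha<d-sp$. Then Lemma \ref{frost}(ii), \eqref{stab} and Lemma \ref{frost}(i), used in this order, give \eqref{content}.

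Conversely, assume \eqref{content}. Choose $\eta$ with $s+\eta<1$, $\alpha\le d-(s+\eta)p$ and $d-(s-\eta)p<\beta$. By Lemma \ref{frost}(i), \eqref{content} and Lemma \ref{frost}(ii), the left-hand side of \eqref{stab} is small as soon as the last norm in \eqref{stab} is small enough. This is stability of degree $0$.

{\em Step 2.} Proof of (ii). For the last assertion put $k:=0$. Choose $\eta$ such that $a$ and $b$ satisfy the same assumption as $(s,p)$. Suppose that $\Omega$ is not $(a,b)$-stable of degree $\lfloor s\rfloor$. Then there are sets $\Omega_n=\Omega_{x_n,r_n}$ and polynomials $P_n\to P\neq0$ of degree at most $\lfloor s\rfloor$ with
\be\label{bad}
\|P_n|B^a(\Omega_n\cap B_2)\|\to0,\qquad\inf_n\|P_n|B^b(\Omega_n\cap B_1)\|>0 .
\ee
The sets $\Omega_n$ are $\beta$-thick with a common constant. Put
\[
Y:=\{y\in\R:\ D^\gamma P(y)=0\text{ for all }|\gamma|\le k\}.
\]
Every accumulation point of a sequence of points $y_n\in\Omega_n\cap B_{3/2}$ belongs to $Y$. Otherwise Lemma \ref{frost}(i), applied to $\Omega_n\cap B(y_n,t)$ with a fixed small $t$, would contradict \eqref{bad}. So $\Omega_n\cap B_{3/2}$ is eventually contained in any given neighbourhood of the compact set $Y\cap\overline{B_{3/2}}$. By \eqref{bad}, $\Omega_n\cap B_1$ is not empty, and hence neither is $Y$.

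If $\beta>d-1$, then $Y$ has $\beta$-content zero, since it lies in the zero set of $P$. Thus $\ch^\beta_\infty(\Omega_n\cap B_{3/2})\to0$. This contradicts thickness.

Now assume \eqref{strip}. Then $P$ has degree at most $k+1$. So it is homogeneous of degree $k+1$ about each point of $Y$. If $y,y'\in Y$, the derivative of $P$ in the direction $y-y'$ vanishes identically. Therefore $Y$ is a proper affine subspace, and $|D^\gamma P|\ls\operatorname{dist}(\cdot,Y)^{k+1-|\gamma|}$ for $|\gamma|\le k+1$. Let $\chi$ be as in the proof of Proposition \ref{nec}, and let $\zeta\in C_0^\infty(\mathbb R)$ equal one on $[-1,1]$. For $0<t<1$ put
\[
h_t:=\chi\,P\,\zeta(\operatorname{dist}(\cdot,Y)/t).
\]
The support of $h_t$ has measure $\ls t$, and $|D^\gamma h_t|\ls t^{k+1-|\gamma|}$ for each $\gamma$. Interpolating between integer orders we get $\|h_t|B^b(\R)\|\ls t^{k+1+1/p-s-\eta}$, which tends to zero with $t$. For large $n$ the function $h_t+\chi(P_n-P)$ equals $P_n$ on $\Omega_n\cap B_1$. This contradicts \eqref{bad}. \qed

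\medskip
\noindent{\em Proof of Corollary \ref{plane}.}
The first assertion follows from \eqref{strip} with $d=2$, $\beta=1$, and Corollary \ref{scale}. For the cusp let $s=k+1/p$, $P(x)=x_2^k$ and $0<\eta<s$. The set $\Omega_{0,r}\cap B_2$ lies in $\{|x_2|<4r\}$. The cut-off used above gives $\|P|B^{s-\eta}_{p,p}(\Omega_{0,r}\cap B_2)\|\ls r^\eta$. On the other hand, $\Omega_{0,r}\cap B_1$ contains a segment of length one, and $\partial_2^kP=k!$. By Lemma \ref{frost}(i) with $\beta=1$, the norm $\|P|B^{s+\eta}_{p,p}(\Omega_{0,r}\cap B_1)\|$ stays bounded below as $r\to0$. So $(s,p)$ is not regular, and Theorem \ref{main1} applies. \qed

\subsection{Proof of Theorem \ref{main4}}

{\em Step 1.} By Theorem \ref{main3}(ii), (ii) implies (iii).

{\em Step 2.} Assume (iii). By \eqref{comp} we may apply Theorem \ref{main2} with $a=(s_0/2,1)$, $b=(s_1+d+2,1)$ and $\sigma=s_1+d+1$. The resulting operator $E$ is bounded on both endpoint spaces in \eqref{Z} and on $\ce^s_{u,p,q}(\Omega)$.

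Let $B$ be a ball containing $\Omega$. On $B$ formula \eqref{Z} is true by \cite[Thm.~1.1]{ZHS}. The map $f\mapsto Ef|_B$ is a common right inverse of the restriction from $B$ to $\Omega$. Hence the left-hand side of \eqref{Z} consists of the restrictions of $\accentset{\diamond}{\ce}^s_{u,p,q}(B)$. Its norm is equivalent to $\|Ef|\ce^s_{u,p,q}(B)\|$, and therefore to $\|f|\ce^s_{u,p,q}(\Omega)\|$. So it is a closed subspace of $\ce^s_{u,p,q}(\Omega)$ in which $C_0^\infty(\R)|_\Omega$ is dense. This proves (i).

{\em Step 3.} Assume (i). Thickness is inherited by smaller exponents, so let $d-1<\beta<d$. We choose
\[
p_0=u_0=q_0=1,\quad s_0=d-\beta,\qquad p_1=u_1=q_1=2,\quad s_1=d+1,
\]
and $\Theta$ such that $s-d/p=1/2$. Let $x\in\Omega$ and $r<\min(1,\frac12\operatorname{diam}\Omega)$. Since $\Omega$ is connected, it contains a point at distance $r$ from $x$. Take $\psi\in C_0^\infty(B_1)$ with $\psi(0)=1$ and put $f:=\psi((\cdot-x)/r)|_\Omega$. The embedding of $B^s_{p,p}(\R)$ into the H\"older space of order $1/2$ and \eqref{Z} yield
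\[
r^{-1/2}\ls\|f|B^s_{p,p}(\Omega)\|\ls\|f|B^{s_0}_{1,1}(\Omega)\|^{1-\Theta}\,r^{\Theta(d/2-s_1)} .
\]
We have $-\frac12=(1-\Theta)\beta+\Theta(\frac d2-s_1)$. Using a dilation and Lemma \ref{frost}(ii) we conclude that
\[
r^\beta\ls\|f|B^{s_0}_{1,1}(\Omega)\|\ls r^\beta\,\|1|B^{s_0}_{1,1}(\Omega_{x,r}\cap B_1)\|\ls\ch^\beta_\infty(\Omega\cap B(x,r)).
\]
The remaining radii $r\le1$ only affect the constant. This proves (ii). \qed

\section{Comments on related results}\label{s6}

The earlier positive results known to us assume some uniform size of $\Omega$ or of its complement. We mention Rychkov \cite{Ry99} and Triebel \cite{T02} for Lipschitz domains, Triebel \cite{T08} for $E$-thick domains, and Shvartsman \cite{Shv} for sets with $|\Omega\cap B(x,r)|\ge c\,r^d$. Definition \ref{stable} contains no lower bound of this kind.

The closest forerunner of Theorem \ref{main2} is Rychkov \cite{Ry00}. For $\beta$-thick open sets he constructed linear extension operators for $H^s_p(\Omega)$ in two cases:
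\begin{itemize}
\item $\beta>d-1$ and $s>(d-\beta)/\min(p,2)$;
\item $\beta\le d-1$ and $s-\lfloor s\rfloor>(d-\beta)/\min(p,2)$.
\end{itemize}
So for Bessel potential spaces the sufficiency of condition (ii) in Theorem \ref{main4} goes back to him. He left open whether his restrictions are sharp. By Theorems \ref{main1} and \ref{main3} one may replace $\min(p,2)$ by $p$, and in the second case one may pass the next integer by any amount less than $1/p$. For $W^1_p$ on thick closed sets we refer to Vodop'yanov and Tyulenev \cite{VT}.

For a single space $W^m_p$ with $p>d$, Fefferman, Israel and Luli \cite{FIL} obtained linear extension operators from arbitrary sets. For a single Hilbert space such an operator always exists. Theorem \ref{main1} concerns operators which serve several spaces at once. Intrinsically defined spaces and spaces with boundary conditions lead to different questions, see for instance \cite{LV} and \cite{LYYYZ}.

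Several of our tools have well-known models.
\begin{itemize}
\item Capacities with respect to polynomials are due to Maz'ya \cite{Ma}.
\item Following convex sets of jets through the scales is a central idea of Fefferman's work on the Whitney problem \cite{Fe,FIL}. The comparison of two spaces of jets in Lemma \ref{qual} is in the spirit of Whitney's theorem on ideals \cite{Wh}.
\item The weight $\rho$ in Proposition \ref{key} comes from the iteration of Rubio de Francia.
\item Lemma \ref{seq}(iii) is a variant of an estimate of Iida, Sawano and Tanaka \cite{IST}.
\item Step 1 in the proof of Proposition \ref{nec} is a self-improvement argument of the type introduced by Shneiberg \cite{Shn}.
\end{itemize}

\section{Some open problems}\label{s7}

Our results leave the following cases undecided.

\begin{enumerate}
\item We only treated positive smoothness. In particular the case $s_0=0$ of \eqref{Z} is not covered. Which condition replaces \eqref{stab} for $s\le0$?
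\item Corollary \ref{scale}(i) concerns locally nested couples with regular endpoints. What happens if an endpoint is not regular, or if the two spaces are far apart and not nested?
\item For fixed $u>p$, Theorem \ref{main2} gives only a sufficient condition. Is there a counterpart of Theorem \ref{main1} with capacities built on Morrey spaces?
\item Can regularity be described by Hausdorff contents for $s\ge1$ as well?
\end{enumerate}

\end{document}
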